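\documentclass[11pt,twoside]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\fl}{(-\Delta)^\sigma}

\begin{document}

\title{\textbf{Blow up limits of the fractional Laplacian\\ via Fatou's lemma}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Du, Jin, Xiong and Yang proved that the fractional Laplacian commutes with local limits of nonnegative functions up to a nonnegative constant. We derive their theorem from one application of Fatou's lemma. We also give short constructions of their two examples, including the solutions of the fractional Nirenberg problem that blow up where the prescribed functions are negative.
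\end{abstract}

\section{Introduction}

The Laplacian is a local operator, so one can pass to the limit in $\Delta u_i$ as soon as $u_i$ converges in $C^2_{loc}(\R^n)$. For the fractional Laplacian, the behavior of $u_i$ near infinity can leave a trace in the limit. Du-Jin-Xiong-Yang \cite{DJXY} found that this trace is a constant when the functions are nonnegative. The purpose of this note is to give a simpler proof of their result.

For $n\ge1$ and $\sigma\in(0,1)$, write
\[
\fl u(x)={\rm P.V.}\int_{\R^n}\big(u(x)-u(y)\big)\,k(x-y)\,dy,\qquad k(y)=\frac{c_{n,\sigma}}{|y|^{n+2\sigma}},
\]
where $c_{n,\sigma}>0$ is the usual normalizing constant. Let $L_\sigma(\R^n)$ be the space of functions that are integrable with respect to $(1+|y|^{n+2\sigma})^{-1}dy$, and let $B_R$ be the open ball of radius $R$ centered at the origin.

\begin{theorem}[{\cite[Theorem 1.1]{DJXY}}]\label{thm:limit}
Let $n\ge1$, $\sigma\in(0,1)$, $\alpha>0$ and $R_i\to+\infty$. Let $u_i\in L_\sigma(\R^n)\cap C^{2\sigma+\alpha}(B_{R_i})$ be nonnegative, and let $u\in L_\sigma(\R^n)$. Assume that $u_i\to u$ in $C^{2\sigma+\alpha}_{loc}(\R^n)$ and that $\fl u_i(x)$ has a finite limit for every $x\in\R^n$. Then, for some constant $b\ge0$,
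\begin{equation}\label{eq:limit}
\lim_{i\to\infty}\fl u_i(x)=\fl u(x)-b\qquad\forall\,x\in\R^n.
\end{equation}
This constant is given by
\begin{equation}\label{eq:b}
b=c_{n,\sigma}\lim_{R\to\infty}\lim_{i\to\infty}\int_{B_R^c}\frac{u_i(y)}{|y|^{n+2\sigma}}\,dy,
\end{equation}
where both limits exist and are finite.
\end{theorem}

The proof in \cite{DJXY}, which its authors trace to Jin-Li-Xiong \cite[Proposition 2.9]{JLX17}, splits $\fl(u-u_i)(x)$ into three integrals depending on a radius $R$. It represents the defect at each $x$ as an iterated limit in $i$ and $R$, uses monotonicity in $R$ to show that this limit exists, and compares the limits at different points through two-sided bounds on the kernel. The same scheme is followed by Zhao \cite{Zhao} for the fractional $p$-Laplacian, by Guo-Li-Ouyang \cite[Theorem 4.1]{GLO} on unbounded domains, and by Chen-Guo-Li-Ouyang \cite{CGLO} for the master operator. For a related stability theorem, which works modulo polynomials and assumes control of the tails, see Dipierro-Savin-Valdinoci \cite[Theorem 1.6]{DSV}.

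Our proof rests on a positivity property. For $0\le\theta<1$, the functional
\[
v\longmapsto\theta\,\fl v(z)-\fl v(x)
\]
has a nonnegative kernel outside a large ball. By Fatou's lemma, it is therefore lower semicontinuous along $\{u_i\}$. This says that the defects at $x$ and $z$ satisfy $b(x)\ge\theta\,b(z)$, and this one inequality makes the defect both nonnegative and constant. No iterated limit or monotonicity argument is needed for \eqref{eq:limit}, and \eqref{eq:b} is read off afterwards. From \cite{DJXY} we keep the cut at a large sphere and the fact that translates of $k$ are asymptotically equal. Applying Fatou's lemma to a combination chosen to be nonnegative is a classical device, familiar from the proof of the dominated convergence theorem.

The constant $b$ need not vanish.

\begin{theorem}[{\cite[Theorem 1.2]{DJXY}}]\label{thm:example}
For every $n\ge1$ and $\sigma\in(0,1)$, there are nonnegative functions $v_j\in C_c^\infty(\R^n)$ such that $v_j\to1$ in $C^2_{loc}(\R^n)$, while $\fl v_j(x)\to-1$ for all $x\in\R^n$.
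\end{theorem}

This affects the blow up analysis of the equation
\begin{equation}\label{eq:nirenberg}
\fl u=K(x)u^p\quad\mbox{in }\R^n,
\end{equation}
which is the fractional Nirenberg problem when $n>2\sigma$ and $p=\frac{n+2\sigma}{n-2\sigma}$. For positive $K$, a priori estimates for that problem are due to Jin-Li-Xiong \cite{JLX14,JLX17}. In the classical case $\sigma=1$, Chen-Li \cite{CL} and Lin \cite{Lin} obtained local bounds for solutions in the region where $K$ is negative. Such bounds fail for $\sigma\in(0,1)$.

\begin{theorem}[{\cite[Theorem 1.3]{DJXY}}]\label{thm:blowup}
Let $n\ge1$, $\sigma\in(0,1)$, $p\in\R$ and $q>-2\sigma$. For each $\lambda\ge1$ there are $K_\lambda,u_\lambda\in C^\infty(\R^n)$, with $u_\lambda>0$, such that
\[
\fl u_\lambda=K_\lambda u_\lambda^p\quad\mbox{in }\R^n,\qquad\lim_{|x|\to\infty}|x|^qu_\lambda(x)=1,\qquad\min_{\overline B_1}u_\lambda=\lambda,
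\]
and
\begin{equation}\label{eq:Kbounds}
-C\le K_\lambda\le-c,\qquad c\le|\nabla K_\lambda|\le C,\qquad|\nabla^2K_\lambda|\le C\qquad\mbox{in }B_2.
\end{equation}
The positive constants $c$ and $C$ depend only on $n$ and $\sigma$.
\end{theorem}

In \cite{DJXY}, the constants may also depend on $p$ and $q$. The idea behind both examples, a function that is constant near the origin and carries a large mass farther out, comes from that paper. The construction there is radial, so $\nabla K_\lambda(0)=0$, and the lower bound on the gradient takes a Hessian computation, a third derivative bound, a translation and a dilation. We place the mass in a half space, and the lower bound then follows from the sign of an integrand.

Section \ref{sec:limit} contains the proofs of Theorems \ref{thm:limit} and \ref{thm:example}, and Section \ref{sec:blowup} that of Theorem \ref{thm:blowup}. None of the proofs uses a result from the papers cited above.

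\section{Limits of the fractional Laplacian}\label{sec:limit}

Let $\chi_R$ be the indicator function of $B_R$. We first recall the standard local estimate: for $|x|<R$,
\begin{equation}\label{eq:local}
|\fl(\chi_Rf)(x)|\le C\,\|f\|_{C^{2\sigma+\alpha}(\overline B_R)},
\end{equation}
with $C$ independent of $f$. Indeed, let $g=\chi_Rf$ and $\gamma=\min\{2\sigma+\alpha,2\}>2\sigma$. Taylor's formula for small $|y|$, and the bound on $|f|$ for all other $y$, give
\[
|2g(x)-g(x+y)-g(x-y)|\le C\,\|f\|_{C^{2\sigma+\alpha}(\overline B_R)}\min\{|y|^\gamma,1\}.
\]
Since $\fl g(x)$ is half the integral of this second difference against $k(y)$, \eqref{eq:local} follows.

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Set $b(x)=\lim_{i\to\infty}\fl(u-u_i)(x)$. By \eqref{eq:local}, the part of $u-u_i$ inside a fixed ball containing $x$ contributes nothing to this limit. Hence, for every $R>|x|$,
\begin{equation}\label{eq:tail}
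b(x)=\lim_{i\to\infty}\int_{B_R^c}\big(u_i(y)-u(y)\big)\,k(x-y)\,dy,
\end{equation}
where the integrals converge absolutely because $u_i,u\in L_\sigma(\R^n)$.

Let $x,z\in\R^n$ and $0\le\theta<1$. Since $k(x-y)/k(z-y)\to1$ as $|y|\to\infty$, we can fix $R>\max\{|x|,|z|\}$ such that
\[
h(y):=k(x-y)-\theta\,k(z-y)\ge0\qquad\forall\,y\in B_R^c.
\]
The functions $u_ih$ are nonnegative on $B_R^c$ and converge pointwise to $uh$. By \eqref{eq:tail} and Fatou's lemma,
\begin{equation}\label{eq:fatou}
b(x)-\theta\,b(z)=\lim_{i\to\infty}\int_{B_R^c}u_ih\,dy-\int_{B_R^c}uh\,dy\ \ge\ 0.
\end{equation}
Taking $\theta=0$ gives $b(x)\ge0$. Letting $\theta\to1$ gives $b(x)\ge b(z)$ for all $x$ and $z$, so $b$ is constant. This proves \eqref{eq:limit}.

Finally, \eqref{eq:tail} at $x=0$ reads
\[
\lim_{i\to\infty}\int_{B_R^c}u_ik\,dy=b+\int_{B_R^c}uk\,dy\qquad\forall\,R>0.
\]
The last integral tends to $0$ as $R\to\infty$ because $u\in L_\sigma(\R^n)$. This proves \eqref{eq:b}.
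\end{proof}

\begin{remark}
It is enough to assume that $\fl u_i$ converges at a single point $x_0$. Put $d_i=\fl(u-u_i)$. With no convergence assumption on $d_i$, the argument for \eqref{eq:fatou} gives $\liminf_i\,(d_i(x)-\theta d_i(z))\ge0$ for all $x,z$ and $0<\theta<1$. If $d_i(x_0)\to b\in\R$, the pairs $(x,x_0)$ and $(x_0,x)$ yield
\[
\theta b\le\liminf_{i\to\infty}d_i(x)\le\limsup_{i\to\infty}d_i(x)\le b/\theta.
\]
Letting $\theta\to1$, we get $d_i(x)\to b$ for every $x$.
\end{remark}

Both examples are built from two fixed functions $\phi,\psi\in C_c^\infty(\R^n)$ satisfying
\[
0\le\phi\le1,\quad\phi=1\mbox{ in }B_1,\qquad\psi\ge0,\quad{\rm supp}\,\psi\subset\{y_1>3\},\quad\int_{\R^n}\psi k\,dy=1.
\]
We use two elementary facts about a function $f\in C^\infty(\R^n)\cap L_\sigma(\R^n)$. First, a change of variables gives
\begin{equation}\label{eq:scaling}
\fl[f(\cdot/R)](x)=R^{-2\sigma}\,(\fl f)(x/R).
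\end{equation}
Second, $\fl f\in C^\infty(\R^n)$. To see this in $B_r$, write $f=f_1+f_2$ with $f_1\in C_c^\infty(\R^n)$ and $f_2=0$ in $B_{2r}$. Then differentiate under the integral sign, using the second difference formula for $f_1$ and the formula $\fl f_2(x)=-\int f_2(y)k(x-y)\,dy$ for $f_2$.

\begin{proof}[Proof of Theorem \ref{thm:example}]
Take $v_j(x)=\phi(x/j)+j^{2\sigma}\psi(x/j)$. This is a nonnegative function in $C_c^\infty(\R^n)$ that equals $1$ in $B_j$. By \eqref{eq:scaling}, as $j\to\infty$,
\[
\fl v_j(x)=j^{-2\sigma}(\fl\phi)(x/j)+(\fl\psi)(x/j)\longrightarrow\fl\psi(0)=-\int_{\R^n}\psi k\,dy=-1.\qedhere
\]
\end{proof}

\section{Blow up for the fractional Nirenberg problem in the region where $K$ is negative}\label{sec:blowup}

The function $\lambda+\lambda^p\psi$ already solves \eqref{eq:nirenberg} in $B_2$ with $K=\fl\psi$, which does not depend on $\lambda$. It remains to check the signs of $K$ and $\partial_1K$, and to adjust the solution near infinity. We write $\|f\|_{C^2(E)}=\sup_E(|f|+|\nabla f|+|\nabla^2f|)$.

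\begin{proof}[Proof of Theorem \ref{thm:blowup}]
Let $K=\fl\psi$. If $x\in\overline B_2$ and $y\in{\rm supp}\,\psi$, then $y_1-x_1>1$. Hence both
\[
K(x)=-\int_{\R^n}\psi(y)k(x-y)\,dy\quad\mbox{and}\quad\partial_1K(x)=-(n+2\sigma)\int_{\R^n}\psi(y)\frac{y_1-x_1}{|x-y|^2}\,k(x-y)\,dy
\]
are negative on $\overline B_2$. By continuity, there is $c=c(n,\sigma)>0$ such that $K\le-2c$ and $\partial_1K\le-2c$ on $\overline B_2$.

Let $g(x)=(1-\phi(x))|x|^{-q}$, understood to be $0$ in $B_1$. Then $g$ is smooth, and $g\in L_\sigma(\R^n)$ because $q>-2\sigma$. For $\lambda\ge1$ and $R\ge2$, put
\[
u_\lambda(x)=\lambda^p\psi(x)+\lambda\phi(x/R)+R^{-q}g(x/R).
\]
The sum of the last two terms equals $\lambda$ on $\overline B_R$, and elsewhere it is a convex combination of $\lambda$ and $|x|^{-q}$. Thus $u_\lambda$ is smooth and positive, equals $\lambda$ on $\overline B_2$, and equals $|x|^{-q}$ for large $|x|$. The function $K_\lambda:=u_\lambda^{-p}\fl u_\lambda$ is smooth in $\R^n$, and by \eqref{eq:scaling}, for $x\in\overline B_2$,
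\[
K_\lambda(x)-K(x)=\lambda^{1-p}R^{-2\sigma}(\fl\phi)(x/R)+\lambda^{-p}R^{-2\sigma-q}(\fl g)(x/R).
\]
Since $\fl\phi$ and $\fl g$ are fixed smooth functions and $2\sigma+q>0$, the right hand side tends to $0$ in $C^2(\overline B_2)$ as $R\to\infty$. For each $\lambda$, choose $R$ so large that $\|K_\lambda-K\|_{C^2(\overline B_2)}\le c$. Then $K_\lambda\le-c$ and $|\nabla K_\lambda|\ge-\partial_1K_\lambda\ge c$ on $\overline B_2$, and \eqref{eq:Kbounds} holds with $C=\|K\|_{C^2(\overline B_2)}+c$.
\end{proof}

\end{document}
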